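# Optimal temperature for retrieving spin-glass ground states: An exact weak-noise law on arbitrary lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well the ground state of an Ising spin glass can be inferred from the signs of thermal magnetizations when the couplings carry Gaussian noise of strength $\gamma$. Nishimura, Nishimori, Ochoa and Katzgraber found numerically that a positive temperature does better than zero temperature, and asked for a theory beyond the mean-field approximation. We prove their observation at weak noise for every finite system with more distinct interaction terms than spins. The optimal temperature is $t_*\gamma+O(\gamma^{4/3})$, where $t_*$ is the median of an explicit random variable determined by triply degenerate ground states. The gain in overlap is of order $\gamma^2$, with an explicit coefficient. The estimates are uniform in system size for ladders and similar strips, and for spin glasses in a strong field in any dimension. We also show that no such theorem covers all systems at a fixed noise level: for every ratio of noise to disorder, there is a system in which zero temperature is strictly optimal.

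## I. Introduction

Quantum annealing [1] treats an optimization problem as the search for the ground state of an Ising Hamiltonian. An analog device realizes the intended couplings only approximately, and small control errors can change the ground state [2,3]. It is therefore important to know how the intended ground state is best recovered from the perturbed system.

For error-correcting codes, where the intended Hamiltonian is a uniform ferromagnet [4], the answer is known. The expected Hamming distance is minimized by the signs of the magnetizations at the Nishimori temperature, which is $\gamma^2$ for unit couplings and noise variance $\gamma^2$ [5–7]. The benefit of this procedure has been observed on an annealer [8].

Nishimura, Nishimori, Ochoa and Katzgraber [9] posed the problem for intended couplings that are themselves random, with variance $\sigma^2$. Their transfer-matrix data for ladders and stacked ladders show a positive optimal temperature. Their replica-symmetric calculation gives $T_{\rm opt}=\sigma^2+\gamma^2$, which they noted cannot be right at $\gamma=0$. They left open both an analytical treatment under general conditions and a formula valid beyond mean field. A sequel [10] replaced temperature by a transverse field, again using numerics and mean-field theory. We know of no earlier proof that a positive temperature helps when $\sigma>0$.

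Here we settle both questions at weak noise, and show that the general statement is false at fixed noise. The main probabilistic tool is a bound on near-degeneracies, adapted from the winner-gap estimates of smoothed analysis [11,12] (see also [13]).

Section II defines the problem. Section III derives the optimal temperature, and Sec. IV makes the result uniform in system size. Section V gives the counterexample, and Sec. VI concludes. Two technical proofs are placed in the Appendices.

## II. Formulation of the problem

Consider $N$ Ising spins with Hamiltonian

$$H_J(S)=-\sum_{b=1}^nJ_bS_b,\qquad S_b=\prod_{i\in b}S_i .$$

Each *term* $b$ is a nonempty set of sites. One-site terms are fields, and the same set may occur more than once. We assume that the terms determine the spins, meaning that $S\mapsto(S_b)_b$ is injective. For a connected pair model without fields, this is arranged by fixing one spin. We identify a configuration with its vector $(S_b)_b\in\{\pm1\}^n$.

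The $J_b$ are independent Gaussians with variance $\sigma^2>0$ and means of modulus at most $\mu$. In Ref. [9] all means equal one. The noisy couplings are $\tilde J=J+\xi$, with independent centered Gaussians $\xi_b$ of variance $\gamma^2$.

Let $g_i^T(\tilde J)=\operatorname{sgn}\langle S_i\rangle$, where the average uses $H_{\tilde J}$ at temperature $T$. Let $g_i^0$ be the ground-state spin. The ground state is almost surely unique. Also $\langle S_i\rangle\ne0$ almost surely, since it is a nonzero analytic function of the couplings. The overlap

$$M(T)=\frac1N\sum_i\mathbb E\big[g_i^0(J)\,g_i^T(\tilde J)\big]$$

is therefore continuous on $[0,\infty)$. The mean Hamming distance is $N(1-M)/2$. The gain $M(T)-M(0)$ is the site average of

$$\Delta_i(T,\gamma)=\mathbb E\Big[g_i^0(J)\big(g_i^T(\tilde J)-g_i^0(\tilde J)\big)\Big].$$

Below, $c$ and $C$ denote positive constants that may change from line to line.

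## III. Weak-noise analysis

### A. The optimal temperature

At low temperature, the decoder departs from the ground state mainly when two slightly excited states outvote it. We first describe these triples.

For distinct configurations $S^1,S^2,S^3$, let $n_j$ count the terms on which $S^j$ differs from both of the others. Call the triple *acute* if $n_1,n_2,n_3\ge1$. A *corner* $\kappa$ at site $i$ is an acute triple with $S_i^1=S_i^2=-S_i^3$, counted once regardless of the order of $S^1,S^2$. Put

$$x=H_J(S^1)-H_J(S^3),\qquad y=H_J(S^2)-H_J(S^3).$$

The weight of the corner is

$$w_\kappa=\mathbb E\big[\delta(x)\delta(y)\,\mathbf 1\{H_J(S)>H_J(S^3)\text{ for all }S\notin\kappa\}\big].$$

This is the density of samples with exactly these three ground states. It involves neither noise nor temperature.

Let $(\zeta_1,\zeta_2)$ be a centered Gaussian pair with covariance

$$4\begin{pmatrix}n_1+n_3&n_3\\ n_3&n_2+n_3\end{pmatrix}.\tag{1}$$

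Independently, draw $p\in(0,1)$ from the probability density

$$\nu(p)=\frac3{\pi^2}\Big(\frac{X_p}{1-p}+\frac{Y_p}{p}\Big),\qquad X_p=-\ln p,\quad Y_p=-\ln(1-p),$$

and set

$$\Theta_\kappa=\max\{\zeta_1/X_p,\ \zeta_2/Y_p\}.$$

Let $W=N^{-1}\sum_i\sum_{\kappa\text{ at }i}w_\kappa$. If $W>0$, let $\Theta$ be the mixture of the $\Theta_\kappa$ with these weights. Write $F(t)=\mathbb P(\Theta<t)$ and

$$G(t)=\frac{2\pi^2}{3}\,W\int_0^tu\,[1-2F(u)]\,du .$$

**Theorem 1.** Fix a system, its means, and $\sigma>0$.

(i) If there are exactly $N$ distinct terms, $M(T)$ does not depend on $T$.

(ii) If there are more than $N$, then $W>0$ and $\Theta$ has a unique median $t_*$. There are $c,C,\gamma_0>0$ such that, for $0<\gamma\le\gamma_0$, the maximum of $M$ on $[0,\infty)$ is attained and every maximizer satisfies

$$|T_{\rm opt}-t_*\gamma|\le C\gamma^{4/3},\qquad |M(T_{\rm opt})-M(0)-G(t_*)\gamma^2|\le C\gamma^{8/3}.\tag{2}$$

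Moreover $c\le t_*\le C$, and

$$G(t_*)=\frac{2\pi^2}{3}\,W\,\mathbb E[\Theta^2;\,0<\Theta<t_*]\ge c .$$

For example, a ring has exactly three ground states only when it is frustrated and its three weakest bonds are equally strong. Then $n_1=n_2=n_3=1$, and $t_*$ solves

$$\int_0^1\nu(p)\,\Phi\Big(\frac{t_*X_p}{\sqrt8},\frac{t_*Y_p}{\sqrt8}\Big)dp=\frac12 ,$$

where $\Phi$ is the standard bivariate normal distribution function with correlation $1/2$. This number is the same for all ring lengths, all means and all $\sigma$.

Part (i) is immediate. Merge repeated terms. The $N$ variables $S_b$ are then independent in the Gibbs measure, and each $S_i$ is a product of some of them. Hence $\langle S_i\rangle$ is a product of factors $\tanh(\tilde J_b/T)$, whose signs do not depend on $T$.

### B. Two estimates

Part (ii) rests on an expansion at low temperature and a lower bound valid at every temperature. The expansion is proved in Appendix A.

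**Proposition 1.** Let $T>0$, $\gamma\ge0$, $\tau=T+\gamma\le1/2$ and $\ell=\ln(1/\tau)$. Define

$$\Delta_i^*(T,\gamma)=\frac{2\pi^2}{3}\sum_{\kappa\text{ at }i}w_\kappa\int_0^Tu\,[1-2\,\mathbb P(\gamma\Theta_\kappa<u)]\,du .$$

With $C$ depending only on $\sigma$ and $\mu$,

$$|\Delta_i-\Delta_i^*|\le C(n+\ell)^8\tau^3,\qquad \mathbb P\big(g_i^0(J)\ne g_i^0(\tilde J)\big)\le C(n+\ell)^2\tau .$$

The first bound also holds if $g_i^T$ is replaced by the sign of any random variable within $\tau^8$ of $\langle S_i\rangle$.

For the lower bound, we isolate sites that can belong to an effective two-spin system. Call site $i$ *$R$-regular* if there are two terms $b,b'$ and an event $\mathcal A$, depending only on the other couplings, with the following properties.

- The probability of $\mathcal A$ is at least $1/R$, for $J$ and for $\tilde J$ with any $\gamma\le1$.
- On $\mathcal A$, whenever $|J_b|,|J_{b'}|\le4$, every ground state is among four configurations that do not depend on $J_b,J_{b'}$. They are labelled by $s_1,s_2=\pm1$, have $S_i=s_1$, and have energy $\text{const}-h_1s_1-h_2s_2-h_3s_1s_2$.
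- Each $h_j$ is the sum of the couplings of at most $R$ terms. The coupling $J_b$ occurs in $h_2$ and $J_{b'}$ in $h_3$, with $h_1\in[1,2]$, $|h_2-J_b|\le1$ and $|h_3-J_{b'}|\le1$.

**Proposition 2.** A system with more distinct terms than spins has an $R$-regular site for some $R$. At any $R$-regular site, the corners with $n_1,n_2,n_3\le R$ have total weight at least $c$, and

$$\mathbb P\big(g_i^T(\tilde J)\ne g_i^0(\tilde J)\big)\ge c\min(T,1)^2\qquad(T>0,\ \gamma\le1).$$

Here $c$ depends only on $R,\sigma,\mu$.

This is proved in Appendix B.

### C. Position of the maximum

We now prove Theorem 1(ii). For a fixed system and small $\tau$, the propositions give

$$|M(T)-M(0)-\gamma^2G(T/\gamma)|\le C\tau^{8/3},\tag{3}$$

$$1-M(0)\le C\gamma^{1/2},\tag{4}$$

$$\text{a fraction at least $c$ of the sites is $R$-regular.}\tag{5}$$

At $\gamma=0$, the main term in Eq. (3) is read as $-\pi^2WT^2/3$. The argument below uses only Eqs. (3)–(5), and its constants depend only on theirs and on $R,\sigma,\mu$.

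*The median.* Equation (3) at $\gamma=0$ and one fixed $T$ gives $W\le C$. Equation (5) and Proposition 2 give $W\ge c$.

The correlation coefficient $r_\kappa$ in Eq. (1) is less than one, and

$$\mathbb P(\Theta_\kappa<0)=\frac12-\frac{\arccos r_\kappa}{2\pi}<\frac12 .$$

The corners with $n_j\le R$ therefore ensure $F(0)\le1/2-c$. On $[0,\infty)$ the function $F$ is continuous and strictly increasing to one. Also $F(t)-F(0)\le Ct$, because $X_p+Y_p$ has finite mean and the $\zeta_j$ have bounded densities. Thus the median is unique and $t_*\ge c$. Integration by parts gives the stated formula for $G(t_*)$.

*Temperatures much larger than $\gamma$.* Replacing $g_i^0(J)$ by $g_i^0(\tilde J)$ in $\Delta_i$ changes it by at most $4\,\mathbb P(g_i^0(J)\ne g_i^0(\tilde J))$. The resulting expectation is $-2\,\mathbb P(g_i^T(\tilde J)\ne g_i^0(\tilde J))$. Hence, for all $T>0$,

$$M(T)-M(0)\le-c_1\min(T,1)^2+C\gamma^{1/2}.\tag{6}$$

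Choose $T_1\le1$ so that the error in Eq. (3) is at most $c_1T^2/4$ whenever $\gamma\le T\le T_1$. Then choose $\gamma_1\le T_1$ so small that the last term of Eq. (6) is at most $c_1T_1^2/4$ for $\gamma\le\gamma_1$. Put $t_1=T_1/\gamma_1$.

Equations (3) and (6) at $(T_1,\gamma_1)$ give $G(t_1)\le-c_1t_1^2/2$. The ratio

$$\frac{G(t)}{t^2}=\frac{2\pi^2}{3}W\int_0^1\lambda\,[1-2F(\lambda t)]\,d\lambda$$

is decreasing, so $G(t)\le-c_1t^2/2$ for all $t\ge t_1$. In particular $t_*<t_1$. For $\gamma\le\gamma_1$, Eq. (3) now gives $M(T)<M(0)$ when $t_1\gamma\le T\le T_1$, and Eq. (6) gives the same when $T\ge T_1$. The maximum is thus attained in $[0,t_1\gamma]$.

*Temperatures of order $\gamma$.* Corners with $n_j\le R$ have only finitely many possible covariance matrices. For each of them, $\mathbb P(\Theta_\kappa<t)$ has a continuous positive derivative on $[0,t_1]$. Consequently $|F(t)-F(t_*)|\ge c|t-t_*|$ there. Since

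$$G'(t)=\frac{4\pi^2}{3}\,W\,t\,[F(t_*)-F(t)]$$

and $t_*\ge c$, integration yields

$$G(t_*)-G(t)\ge c\,(t-t_*)^2\qquad(0\le t\le t_1).$$

Taking $t=0$ shows $G(t_*)\ge c$. Finally, Eq. (3) gives $M(t\gamma)-M(0)=\gamma^2G(t)+O(\gamma^{8/3})$ on this interval, and Eq. (2) follows. ∎

## IV. Large systems

Take a periodic family of terms of bounded range on $\mathbb Z^d$, with finitely many spins per cell and more distinct terms than spins per cell. Keep the spins and terms inside a cube of side $L$. We consider two classes.

**(a) Strips.** Here $d=1$, and on every sufficiently long interval the terms inside it determine its spins. The means and $\sigma$ are arbitrary.

**(b) Strong fields.** Here $d$ is arbitrary, every site has a field $J_i$, and

$$\mathbb P\Big(|J_i|>1+\sum_{b\ni i,\ b\ne\{i\}}|J_b|\Big)\ge1-p_0\quad\text{for all }i,$$

where $p_0>0$ is a small number depending only on the lattice.

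The ladder of Ref. [9] has terms $S_jS_{j+1}S_{j+2}$ and $S_jS_{j+2}$. Their product is $S_{j+1}$, so the terms determine the spins on any interval of at least four sites. The ladder is thus in class (a), as is any strip of fixed width built by stacking such ladders. Class (b) includes the Edwards–Anderson model in a field of large mean.

**Theorem 2.** In both classes, Theorem 1(ii) holds for all sufficiently large $L$, with $c$, $C$ and $\gamma_0$ independent of $L$.

In particular, at each sufficiently small fixed $\gamma$, the optimal temperature and the gain stay bounded away from zero as $L\to\infty$.

*Proof.* We establish Eqs. (3)–(5) uniformly in $L$, using a screening argument of standard percolation type.

Call a set of spins *locked* if it has one pattern that lies lower in energy than every other pattern by at least one, whatever the remaining spins are. A locked set of $m$ spins departs from its pattern with Gibbs probability at most $2^me^{-1/T}$.

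*Screening.* Let $\Lambda_r$ be the subsystem within distance $r$ of site $i$. We claim that, with probability at least $1-Ce^{-cr}$, locked sets of bounded size separate $i$ from all spins at distance greater than $r/2$. This holds for $J$, and for $\tilde J$ with small $\gamma$.

In class (a), take blocks of a fixed length that exceeds the interaction range and is long enough for the internal terms to determine the spins. A block is locked at $+1$ if its internal couplings are large and positive and the other couplings touching it are bounded. This has probability at least $c$, independently for well-separated blocks. There are of order $r$ trials on each side of $i$, unless the strip ends first.

In class (b), a single site is unlocked with probability at most $2p_0$ when $\gamma$ is small. These events are independent for sites sharing no term. A path of $m$ unlocked sites starting next to $i$ therefore has probability at most $C^m(2p_0)^{cm}$, which decays exponentially for small $p_0$.

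On the screening event, $g_i^0$ is the same in the full system and in $\Lambda_r$. Conditionally on the locked patterns, the Gibbs law of $S_i$ is also the same. Hence

$$|\langle S_i\rangle-\langle S_i\rangle_{\Lambda_r}|\le Cr^de^{-1/T}.$$

*The expansion.* Choose $r=\lceil\ell^2\rceil$. For small $\tau$, screening fails with probability at most $\tau^3$, and the last bound is below $\tau^8$. The subsystem has $n\le C\ell^{2d}$ terms. Proposition 1, including its last sentence, gives Eq. (4) and

$$|\Delta_i(T,\gamma)-\Delta^*_{i,\Lambda_r}(T,\gamma)|\le C\tau^{8/3}.$$

The same $r$ works at $(T/2,\gamma/2)$, and $\Delta^*$ is homogeneous of degree two. Therefore

$$|\Delta_i(T,\gamma)-4\Delta_i(T/2,\gamma/2)|\le C\tau^{8/3}.$$

Iterate this inequality. The errors $C4^k(2^{-k}\tau)^{8/3}$ are summable. At fixed $L$, Proposition 1 shows that $4^k\Delta_i(2^{-k}T,2^{-k}\gamma)$ tends to $\Delta_i^*(T,\gamma)$ of the full system. This proves Eq. (3) uniformly in $L$.

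*Regular sites.* Take a window of fixed size, large enough to contain more distinct terms than spins, and set the surrounding spins to $+1$. The construction in Appendix B gives a regular site of this finite system, with its couplings confined to bounded intervals.

Now require also that the surrounding spins be locked at $+1$, using still larger block couplings in class (a) or fields in class (b). This constrains a bounded number of further couplings. The exterior ground state is almost surely unique and does not depend on the couplings touching the window. The site is thus $R$-regular in the full system, with $R$ independent of $L$. Translating the window proves Eq. (5). ∎

## V. Failure at fixed noise

The threshold $\gamma_0$ cannot be chosen independently of the system.

**Theorem 3.** For any $\sigma,\gamma>0$ there is a finite system of one- and two-spin terms, some repeated, with the following property. If all couplings have the same mean $J_0$ and $|J_0|$ is sufficiently small, then $M(T)<M(0)$ for every $T>0$.

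Rescaling the energy gives examples with mean one for every ratio $\gamma/\sigma$. The idea is that heating can weaken a reliable path relative to a strong path whose sign has been scrambled by noise.

*Proof.* First take $J_0=0$, and write $\bar T=\min(T,1)$. A *$\lambda$-bond* is a bond repeated $\lambda^2$ times. Its pair of total couplings $(J,\tilde J)$ is distributed as $\lambda$ times that of a single bond. Until the final step, constants depend only on $\sigma$ and $\gamma$.

*Two paths.* Join a target spin to a fixed $+1$ spin by two disjoint paths. In the noisy system, each path exerts a field with sign $\prod_b\operatorname{sgn}\tilde J_b$ and modulus $U^T$, where

$$\tanh(U^T/T)=\prod_b\tanh(|\tilde J_b|/T),\qquad U^0=\min_b|\tilde J_b| .$$

The decoder follows the stronger path.

Condition on all moduli $|J_b|,|\tilde J_b|$. The signs of the $J_b$ are then independent and uniform. The products $\operatorname{sgn}(J_b\tilde J_b)$ are independent of these signs and of one another. Their conditional means $\rho_b$ are positive, with

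$$\mathbb E\rho_b=\rho:=\frac2\pi\arcsin\frac{\sigma}{\sqrt{\sigma^2+\gamma^2}}\in(0,1).$$

Let $\rho_{(j)}$ be the product of the $\rho_b$ along path $j$. Let $I_j$ indicate that path $j$ is the stronger one for $J$ at zero temperature. With $Z=\rho_{(1)}I_1-\rho_{(2)}I_2$, the gain at the target is

$$\begin{aligned}\Delta&=\mathbb E\big[Z\big(\mathbf 1\{U_1^T>U_2^T\}-\mathbf 1\{U_1^0>U_2^0\}\big)\big]\\&=-\mathbb E[Z;\,U_1^T\le U_2^T<U_1^0]+\mathbb E[Z;\,U_2^T<U_1^0\le U_2^0].\end{aligned}\tag{7}$$

Two moduli in series combine to

$$u_T(a,a')=\min(a,a')-\frac T2\ln\frac{1+e^{-2|a-a'|/T}}{1+e^{-2(a+a')/T}} .\tag{8}$$

This function is increasing and 1-Lipschitz in each argument. It lies below the minimum by at most $(T/2)e^{-2|a-a'|/T}$. Integrating this bound gives two facts:

1. For a path of two $\lambda$-bonds, $\sup_z\mathbb P(U^T\le z<U^0)\le CT^2/\lambda^2$.
2. Appending a $\lambda$-bond to a path increases $\mathbb E[U^0-U^T]$ by at most $CT^2/\lambda$.

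*Ring A.* Path 1 consists of two single bonds. Path 2 consists of one single bond $e$ and $k$ bonds of size $\lambda$. Fix any $T_B\ge1$.

The density of $U_1^0$ is bounded, so fact 2 bounds the last term of Eq. (7) by $CkT^2/\lambda$. By fact 1 and the independence of the paths, the part of the first term containing $\rho_{(2)}$ is at most $C\rho^k\bar T^2$.

The remaining part is $-\mathbb E[\rho_{(1)}I_1;\,U_1^T\le U_2^T<U_1^0]$. To bound it, restrict to $|J_b|\in[2,3]$ and $|\tilde J_b|\in[1,2]$ on path 1, and to $|J_e|\le1$. Then $I_1=1$ and $\rho_{(1)}\ge c$.

Let $V^T$ be the modulus obtained from the $k$ strong bonds alone. Since $V^T\ge V^0-kT/2$, for large $\lambda$ we have $u_T(3,V^T)\ge2$ for all $T\le T_B$ with probability at least $1/2$. On this event, as $|\tilde J_e|$ runs through $[0,3]$, the value $U_2^T$ covers $[0,2]$ with slope at most one. It therefore lies in $[U_1^T,U_1^0)$ on a set of length at least $U_1^0-U_1^T$.

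By Eq. (8), the integral of this length over $[1,2]^2$ is at least $c\bar T^2$. For $T\le1$, use the strip $|a-a'|\le T$. For $T\ge1$, use continuity and the limit $T\to\infty$. Altogether,

$$\Delta_A\le-c\bar T^2+C\rho^k\bar T^2+CkT^2/\lambda\qquad(T\le T_B).$$

Fix $k$ large. There is then $c_A>0$ such that, for any $T_B$, a sufficiently large $\lambda$ gives $\Delta_A\le-c_A\bar T^2$ on $(0,T_B]$.

*Ring B.* Path 1 consists of two $\lambda'$-bonds, and path 2 is one single bond. The last term of Eq. (7) vanishes. Since $\mathbb P(I_2=1)\le C/\lambda'$, fact 1 gives

$$\Delta_B\le C\bar T^2/\lambda'\qquad(T>0).$$

As $T\to\infty$, we have $U_1^T\to0$, so $\Delta_B\to-\mathbb E[Z;U_2^0<U_1^0]$. This limit tends to $-\rho^2$ as $\lambda'\to\infty$.

Fix an integer $m\ge6/\rho^2$. Choose $\lambda'$ so large that $m\Delta_B\le c_A\bar T^2/2$ for all $T$, and that $\Delta_B\le-\rho^2/2$ beyond some $T_B\ge1$. Choose $\lambda$ for this $T_B$. Since $\Delta_A\le2$ always,

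$$\Delta_A+m\Delta_B\le-c\bar T^2\qquad\text{for all }T>0 .$$

*Assembly.* Take the two rings together. Attach $j$ leaves to the target of A and $mj$ leaves to that of B, each by a single bond. Leaves do not alter the Gibbs law of the other spins, and the gain at a leaf is $\rho$ times the gain at its target.

At any site of a fixed system,

$$|\Delta_i|\le2\,\mathbb P\big(g_i^T(\tilde J)\ne g_i^0(\tilde J)\big)\le C\bar T^2,\tag{9}$$

by Proposition 1 applied at zero noise to the law of $\tilde J$. The ring spins thus contribute at most $C\bar T^2$, independently of $j$. For large $j$, we obtain $M(T)-M(0)\le-c\bar T^2$.

Finally, a mean $|J_0|\le1$ changes the density of $J$ by at most $C|J_0|$ times the centered Gaussian density of variance $2\sigma^2$. Applying Eq. (9) to that density shows that the gain changes by at most $C|J_0|\bar T^2$. This is harmless for small $|J_0|$. ∎

## VI. Conclusion

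At weak noise, thermal decoding improves on the noisy ground state in every finite system where the two can differ. The reason is geometric. When three states are degenerate in the noisy system, the minority state is the intended ground state with probability less than one half, so the majority vote is the better guess. The optimal temperature balances this advantage against the cost of overruling a clearly lowest state.

For postprocessing, the lesson is to match the temperature to the standard deviation of the control error. The law $T_{\rm opt}\simeq t_*\gamma$ differs from both the Nishimori value $\gamma^2$ and the mean-field value $\sigma^2+\gamma^2$. Theorem 2 rules out both as $\gamma\to0$ on the ladder of Ref. [9], at any length large enough. The improvement, however, is only of second order in $\gamma$.

Several cases remain open. We have not estimated $\gamma_0$, so the theorems need not reach the noise levels simulated in Ref. [9]. The counterexample uses repeated bonds and does not decide what happens on regular lattices at intermediate noise. Theorem 1 applies to each finite Sherrington–Kirkpatrick system with one spin fixed, but not to the limit $N\to\infty$ at fixed noise, where disorder chaos [14] must be taken into account.

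## Appendix A: Proof of Proposition 1

### 1. Low-lying states

Let $\mathcal L_a$ be the set of configurations within energy $a$ of the ground state of $H_J$. Dimension means affine dimension in $\mathbb R^n$. The following bound follows the method of Refs. [11,12].

**Lemma 1.** For $k\le3$ and $0<a_1\le\dots\le a_k$,

$$\mathbb P(\dim\mathcal L_{a_j}\ge j\text{ for all }j\le k)\le Cn^ka_1\cdots a_k .$$

The same holds for $\tilde J$.

*Proof.* On this event, a ground state and suitable states from $\mathcal L_{a_1},\dots,\mathcal L_{a_k}$ are affinely independent. Their restrictions $q^0,\dots,q^k$ to some set $B$ of $k$ terms are still affinely independent. There are at most $Cn^k$ choices of $B$ and these patterns.

Fix one choice, and condition on the couplings outside $B$. The least energy of a configuration with pattern $q$ is $E(q)=E_0(q)-J_B\cdot q$, where $E_0$ does not depend on $J_B$. The constraints $0\le E(q^j)-E(q^0)\le a_j$ confine $J_B$ to a parallelepiped. Its volume is at most $\prod_ja_j$, since the defining determinant is a nonzero integer. The density of $J_B$ is bounded by $(2\pi\sigma^2)^{-k/2}$, as is that of $\tilde J_B$. ∎

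A line contains at most two configurations. For a plane, consider a cube vertex $\sum_j\alpha_jS^j$ with $\sum_j\alpha_j=1$. If $n_j>0$, one of its coordinates is $\pm(1-2\alpha_j)$, which forces $\alpha_j\in\{0,1\}$. Thus the plane of an acute triple contains no other configuration.

If instead $n_3=0$, the plane contains exactly one more configuration, the product $S^1S^2S^3=S^1+S^2-S^3$. These four states form a *rectangle*: two flips acting on disjoint sets of terms, with additive energies.

### 2. Bounds on the weights

For a corner $\kappa$, decompose $J=J_\parallel+J_\perp$, where $J_\parallel$ lies in the span of $S^3-S^1$ and $S^3-S^2$. The two parts are independent. The Gram matrix of these vectors is Eq. (1), which is at least four times the identity. Hence

$$|J_\parallel|^2\le(x^2+y^2)/4 .\tag{A1}$$

Let $f_\kappa$ be the density of $(x,y)$, and put

$$D_\kappa=\min_{S\notin\kappa}\big[H_{J_\perp}(S)-H_{J_\perp}(S^3)\big].$$

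Then $w_\kappa=f_\kappa(0,0)\,\mathbb P(D_\kappa>0)$. Define also $w_\kappa(a)=f_\kappa(0,0)\,\mathbb P(D_\kappa>a)$.

Let $\mathcal H_\delta=\{|x|,|y|,|x-y|\le\delta\}$, a hexagon of area $3\delta^2$. If $D_\kappa>0$ and $\delta$ is small, then $(x,y)\in\mathcal H_\delta$ implies $\mathcal L_\delta=\kappa$. If also $D_\kappa\le a$, it implies $\dim\mathcal L_{2a}\ge3$. The events $\mathcal L_\delta=\kappa$ are disjoint for different corners at $i$. Apply Lemma 1, divide by $\delta^2$, and let $\delta\to0$. Fatou's lemma gives

$$\sum_\kappa w_\kappa\le Cn^2,\qquad\sum_\kappa\big[w_\kappa-w_\kappa(a)\big]\le Cn^3a .\tag{A2}$$

### 3. Reduction to three states

Set $\varepsilon=8\tau(n+\ell)$. Noise changes any energy difference by at most $2\|\xi\|_1$, and

$$\mathbb P(2\|\xi\|_1>\varepsilon)\le2^ne^{-\varepsilon^2/(8n\gamma^2)}\le\tau^{16}.$$

Together with Lemma 1 for $k=1$, this proves the second bound of the proposition. For the first, we may assume $n\varepsilon\le1$. Otherwise it follows from $|\Delta_i|\le2$ and $|\Delta_i^*|\le Cn^2\tau^2$.

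Discard the event $\mathcal B$ on which $2\|\xi\|_1>\varepsilon$, or $\dim\mathcal L_{10\sqrt n\varepsilon}\ge3$, or the spectral gap of $H_{\tilde J}$ is below $\tau^3$. By Lemma 1,

$$\mathbb P(\mathcal B)\le C(n+\ell)^8\tau^3 .$$

Let $Q$ be within $\tau^8$ of $\langle S_i\rangle$, and write

$$\Psi=g_i^0(J)\,[\operatorname{sgn}Q-g_i^0(\tilde J)].$$

Let $\mathcal F$ be the set of configurations in the affine hull of $\mathcal L_{2\varepsilon}$. Outside $\mathcal B$, it contains the ground states of both Hamiltonians. All other configurations together have noisy Gibbs weight at most $2^ne^{-\varepsilon/T}\le\tau^8$. The Gibbs average restricted to $\mathcal F$ therefore satisfies

$$|Q-\langle S_i\rangle_{\mathcal F}|\le3\tau^8 .$$

Suppose $\mathcal F$ is a point, a pair or a rectangle. Then $\langle S_i\rangle_{\mathcal F}$ equals $g_i^0(\tilde J)$ times at most two factors $\tanh(E/2T)$, each with $E\ge\tau^3$. Since $\tanh^2(\tau^2/2)>3\tau^8$, we have $\Psi=0$. The same holds if $S_i$ is constant on $\mathcal F$. The only remaining case is that $\mathcal F=\mathcal L_{2\varepsilon}$ is a corner at $i$.

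Define

$$\mathcal E_\kappa=\{(x,y)\in\mathcal H_{2\varepsilon},\ D_\kappa>5\sqrt n\,\varepsilon\}.$$

On the hexagon, Eq. (A1) shows that $J_\parallel$ changes energy differences by less than $3\sqrt n\,\varepsilon$. Thus $\mathcal E_\kappa$ implies $\mathcal L_{2\varepsilon}=\kappa$, and these events are disjoint. Conversely, suppose $\mathcal L_{2\varepsilon}=\kappa$ outside $\mathcal B$. Every other state then lies more than $10\sqrt n\,\varepsilon$ above the ground state, so $\mathcal E_\kappa$ holds.

### 4. The three-state integral

The noisy energy differences are $(\tilde x,\tilde y)=(x,y)+\gamma(\zeta_1,\zeta_2)$, with $\zeta$ distributed as in Eq. (1) and independent of $J$. On a corner,

$$\langle S_i\rangle_{\mathcal F}=S_i^3\tanh\frac z{2T},\qquad z=-T\ln\big(e^{-\tilde x/T}+e^{-\tilde y/T}\big).$$

Let $\chi(x,y)=1$ if $x,y>0$, and $\chi=-1$ otherwise. Put

$$\mathcal R_T=\{\tilde x,\tilde y>0:\ e^{-\tilde x/T}+e^{-\tilde y/T}>1\}.$$

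On $\mathcal E_\kappa\setminus\mathcal B$, unless $|z|\le7T\tau^8$, we have

$$\Psi=\psi_\kappa:=-2\chi(x,y)\,\mathbf 1\{(\tilde x,\tilde y)\in\mathcal R_T\}.$$

By Eq. (A1) and the Gaussian form of the density,

$$f_\kappa(x,y)=f_\kappa(0,0)\,[1+O(\sqrt n\,\varepsilon)]\quad\text{on }\mathcal H_{2\varepsilon}.\tag{A3}$$

Since $z$ increases at unit rate along $(1,1)$, the exceptional set has area at most $C\varepsilon T\tau^8$ in the hexagon. By Eq. (A2), its total probability over all corners is at most $Cn^2\varepsilon\tau^9$. Consequently,

$$\mathbb E\Psi=\sum_\kappa\mathbb E[\psi_\kappa;\mathcal E_\kappa]+O\big((n+\ell)^8\tau^3\big).$$

Parametrize $\mathcal R_T$ by $(\tilde x,\tilde y)=u\,(X_p,Y_p)$ with $0<u<T$. The area element is $(\pi^2/3)\,u\,du\,\nu(p)\,dp$, so the total area is $\pi^2T^2/6$. Moreover,

$$\begin{aligned}I_\kappa&:=\mathbb E_\zeta\int_{\mathbb R^2}\psi_\kappa\,dx\,dy\\&=2\int_{\mathcal R_T}\big[1-2\,\mathbb P(\gamma\zeta_1<\tilde x,\ \gamma\zeta_2<\tilde y)\big]\,d\tilde x\,d\tilde y\\&=\frac{2\pi^2}{3}\int_0^Tu\,[1-2\,\mathbb P(\gamma\Theta_\kappa<u)]\,du .\end{aligned}$$

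It remains to compare the plane with the hexagon. If $2\|\xi\|_1\le\varepsilon$, a point outside $\mathcal H_{2\varepsilon}$ can contribute only when $\max(\tilde x,\tilde y)>\varepsilon$. That part of $\mathcal R_T$ has area at most $4T^2e^{-\varepsilon/T}\le4\tau^{10}$. Larger noise contributes $O(\tau^{18})$. Independence of $J_\parallel$, $J_\perp$ and $\xi$, together with Eq. (A3), now gives

$$\mathbb E[\psi_\kappa;\mathcal E_\kappa]=w_\kappa(5\sqrt n\,\varepsilon)\,\big[I_\kappa+O(\sqrt n\,\varepsilon\tau^2)\big].$$

Sum over corners, using $|I_\kappa|\le C\tau^2$ and both parts of Eq. (A2). The result is $\sum_\kappa w_\kappa I_\kappa=\Delta_i^*$, with error $O(n^{7/2}\varepsilon\tau^2)$. This proves the proposition. ∎

## Appendix B: Proof of Proposition 2

*Existence.* Since the terms determine the spins, they generate all spin products under multiplication. Choose $N$ of them as a basis. A further distinct term $b_0$ is a product of at least two basis terms, two of which we call $b_1,b_2$.

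The configurations on which the other $N-2$ basis terms equal $+1$ form a group of order four. On it, $b_0,b_1,b_2$ are the three nonconstant characters. Some spin $S_i$ equals one of them. Call that character $s_1$, and call another one $s_2$. Let $h_1,h_2,h_3$ collect the couplings of the terms that reduce to $s_1,s_2,s_1s_2$. Choose $b$ from the second collection and $b'$ from the third.

Define $\mathcal A$ by requiring one coupling in $h_1$ to be near $3/2$, the $N-2$ basis couplings to be near a large constant, and all remaining couplings except $J_b,J_{b'}$ to be near zero. This event has the required properties.

*Weight.* At a regular site, take $S^1,S^2,S^3$ with labels $(+,+)$, $(+,-)$, $(-,+)$. They form a corner with $n_j\le R$, and

$$x=-2(h_1+h_3),\qquad y=2(h_2-h_1).$$

For $|x|,|y|\le1$, we have $|J_b|,|J_{b'}|\le4$, and the fourth state lies strictly above $S^3$. Thus $g_i^0=-\chi(x,y)$ on this square. Conditionally on the other couplings, $(x,y)$ has density at least $c$ there. Integrating $\delta(x)\delta(y)$ over $J_b,J_{b'}$, and then over $\mathcal A$, gives the weight bound.

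*Disagreement.* For $0\le\beta\le1$, let $v_\beta(x)=(1-e^{-\beta x})/\beta$, with $v_0(x)=x$. We claim that there is an absolute $c_0>0$ such that every function

$$q=\alpha_0+\alpha_1v_\beta(x)+\alpha_2v_\beta(y)+\alpha_3v_\beta(x)v_\beta(y)$$

has sign different from $\chi$ on an area at least $c_0$ of $[-1,1]^2$.

The case $\alpha=0$ is trivial, so normalize $|\alpha|=1$. The zero set of $q$ is null, so the area is continuous in $(\alpha,\beta)$. If the area were zero, $q$ would vanish on both positive half-axes, forcing $\alpha_0=\alpha_1=\alpha_2=0$. But then $q$ would have the same sign in the positive and negative quadrants, whereas $\chi$ does not. Compactness proves the claim.

Now use the couplings $\tilde J$, and condition on all except those of $b,b'$. Up to a positive factor, $\langle S_i\rangle$ is affine in each of $e^{-x/T}$ and $e^{-y/T}$. Rescale the square $|x|,|y|\le\delta=\min(T,1)$ to $[-1,1]^2$, and apply the claim to $-\langle S_i\rangle$ with $\beta=\delta/T$. On $\mathcal A$, the decoders $g_i^T$ and $g_i^0$ then differ on an area at least $c_0\delta^2$. The lower bounds on the conditional density and on $\mathbb P(\mathcal A)$ complete the proof. ∎
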